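\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\av}[1]{\langle #1\rangle_m}

\begin{document}

\title{\textbf{A Short Proof of the Existence and Stability of Spikes in a Population Model with Large Advection and Strong Allee Effect}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A population that is subject to a strong Allee effect and drifts rapidly up the gradient of a signal can persist in narrow spikes at the maxima of the signal. Kong and Wei constructed these spikes by Lyapunov--Schmidt reduction and determined their linear stability. We give a short proof of both results. It rests on one estimate: on localized data, the resolvent of the drift--diffusion operator is close to an explicit operator of finite rank. Existence then follows from Schauder's fixed point theorem, and stability follows by applying the estimate to the principal eigenfunction. The proof needs no hypothesis on the other critical points of the signal or on its normal derivative at the boundary.
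\end{abstract}

\section{Introduction}
We study the reaction--diffusion--advection equation
\begin{align}\label{origin}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(\nabla u-\chi u\nabla A)+f(u),&x\in\Omega,\ t>0,\\
(\nabla u-\chi u\nabla A)\cdot\mathbf n=0,&x\in\partial\Omega,\ t>0,
\end{array}\right.
\end{align}
with $f(u)=u(1-u)(u-\theta)$, and its steady states, which solve
\begin{align}\label{ss}
\left\{\begin{array}{ll}
Lu+f(u)=0,&x\in\Omega,\\
(\nabla u-\chi u\nabla A)\cdot\mathbf n=0,&x\in\partial\Omega,
\end{array}\right.
\qquad Lu:=\nabla\cdot(\nabla u-\chi u\nabla A).
\end{align}
Here $\Omega\subset\mathbb R^n$, $n\ge1$, is a smooth bounded domain with outer normal $\mathbf n$. The unknown $u$ is a population density, $A\in C^2(\bar\Omega)$ is a given signal, $\chi$ is a large advection rate and $\theta\in(0,1)$ is the Allee threshold. The diffusion and growth rates have been scaled to one.

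\subsection{Allee Effect and Directed Movement}
Without movement, a population below the threshold $\theta$ dies out. Cosner and Rodr\'iguez \cite{CR} proposed \eqref{origin} and observed numerically that strong advection can rescue such a population by gathering it near the maxima of $A$.

The analogous concentration is well understood for logistic growth, where the model goes back to Belgacem and Cosner \cite{BC}. Chen and Lou \cite{CL} found the Gaussian limiting profile for a signal with one critical point. Lam \cite{Lam11} treated several maxima by means of upper solutions, and determined the profile when the maxima are of equal height. General profiles were obtained by Lam and Ni \cite{LN} in one dimension, and by Lam \cite{Lam12} in all dimensions through a Liouville-type theorem. For the bistable problem \eqref{ss}, the spikes were constructed and their stability was determined by Kong and Wei \cite{KW}, whose paper is the closest to this one.

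\subsection{Motivations and Main Results}
Let $x_1,\dots,x_k\in\Omega$ be distinct non-degenerate local maximum points of $A$, and put
\[
A_m=A(x_m),\qquad H_m=-D^2A(x_m),\qquad G_m(x)=e^{-\frac\chi2(x-x_m)^TH_m(x-x_m)}.
\]
Formally, a steady state looks like $\xi G_m$ near $x_m$, and its net growth there vanishes. Thus the height $\xi$ should be a zero of
\begin{align}\label{h}
h(\xi):=\frac{\int_{\mathbb R^n}f(\xi G_m)\,dx}{\int_{\mathbb R^n}G_m\,dx}
=-\theta\xi+2^{-\frac n2}(1+\theta)\xi^2-3^{-\frac n2}\xi^3 .
\end{align}
Let
\[
\theta_1=3^{-\frac n2}\Big(2^{n+1}-2\sqrt{4^n-2^n3^{n/2}}\Big)-1\in(0,1).
\]
For $\theta\in(0,\theta_1)$ the cubic $h$ has three simple zeros $0<c_{02}<c_{01}$, where
\[
c_{01},\,c_{02}=\frac{3^{n/2}(1+\theta)\pm\sqrt{3^n(1+\theta)^2-4\cdot12^{n/2}\theta}}{2^{n/2+1}},
\]
and therefore
\begin{align}\label{signs}
h'(0)<0,\qquad h'(c_{02})>0,\qquad h'(c_{01})<0.
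\end{align}
The first theorem says that these three heights can be assigned freely to the points $x_m$.

\begin{theorem}\label{thm1}
Fix $\theta\in(0,\theta_1)$ and $c_1,\dots,c_k\in\{0,c_{02},c_{01}\}$, not all zero. There is $\chi_0$ such that for $\chi>\chi_0$ problem \eqref{ss} has a positive solution $u_s\in C^2(\bar\Omega)$ with
\begin{align}\label{profile}
u_s=\sum_{m=1}^kc_mG_m+o(1)\quad\text{uniformly in }\bar\Omega\text{ as }\chi\to\infty.
\end{align}
If $D^2A$ is Lipschitz near each $x_m$, the remainder is $O(\chi^{-1/2})$.
\end{theorem}

We call $u_s$ linearly stable if all eigenvalues of $L+f'(u_s)$ with the no-flux condition are negative, and unstable if one of them is positive.

\begin{theorem}\label{thm2}
For large $\chi$, the solution $u_s$ constructed in Theorem \ref{thm1} is
\begin{itemize}
\item[(i).] linearly stable if $c_m\in\{0,c_{01}\}$ for every $m$;
\item[(ii).] unstable if $c_m=c_{02}$ for some $m$.
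\end{itemize}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{KW}. There it is also assumed that every other critical point of $A$ has $\Delta A>0$, and that $\partial_{\mathbf n}A<0$ on $\partial\Omega$, which makes all maxima interior. In the notation of \cite{KW}, take $c_m=c_{01}$ on $\mathcal I_b$, $c_m=c_{02}$ on $\mathcal I_s\setminus\mathcal I_b$ and $c_m=0$ otherwise. The expansion stated there has coefficients $c_{m,\chi}=c_m+O(\chi^{-1/2})$ and a remainder $o(1)$, so \eqref{profile} gives it with $c_{m,\chi}=c_m$; see also Remark \ref{rate}.
\end{remark}

The proof in \cite{KW} works with the nearly singular operator $L$. It classifies the entire solutions of a limiting equation, inverts $L$ modulo an approximate kernel by a barrier, a blow-up argument and the Fredholm alternative, solves a projected nonlinear problem, and then solves a reduced problem. Stability requires a further analysis of the spectrum.

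We instead keep the death rate $\theta$ in the linear part and write \eqref{ss} as
\begin{align}\label{split}
(\theta-L)u=q(u),\qquad q(u):=f(u)+\theta u=u^2(1+\theta-u).
\end{align}
This has two advantages. First, $\theta-L$ has a positive inverse, so nothing needs to be projected out in order to invert it. Second, $q$ is quadratic at zero. If $u$ is exponentially small away from the spikes, then $q(u)$ is smaller by another exponential factor, and this absorbs any polynomial loss in $\chi$. A crude bound from conservation of mass therefore replaces the global barrier, which is why the extra hypotheses on $A$ disappear.

From \cite{KW} we keep the ansatz, the cubic $h$ and the splitting of $u$ into heights and a remainder, but we use none of its lemmas. The local mass balance and the use of a cut-off function in the Rayleigh quotient appear in \cite{Lam11}. Lemma \ref{crude} is a version of the familiar passage from $L^1$ to $L^\infty$ bounds \cite{Al}. Lemma \ref{flat} is an elliptic version of the pairing of a Lyapunov function with local mixing in Harris' ergodic theorem \cite{HM}.

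Section \ref{sec2} proves the resolvent estimate and Theorem \ref{thm1}. Section \ref{sec3} proves Theorem \ref{thm2}, and Section \ref{sec4} comments on the scope of the argument.

\section{Construction of the Spikes}\label{sec2}
Throughout, $\chi$ is large. The constants $C$ and those in $O(\cdot)$ depend only on $\Omega$, $A$, $\theta$ and the points $x_m$. We write $L^*=\Delta+\chi\nabla A\cdot\nabla$ for the formal adjoint of $L$, and note that
\begin{align}\label{conj}
L(e^{\chi A}v)=\nabla\cdot(e^{\chi A}\nabla v)=e^{\chi A}L^*v .
\end{align}
Besides the maximum principle and elliptic regularity, we use three standard facts.
\begin{itemize}
\item[(E1).] For $s>0$ and $g\in C(\bar\Omega)$, the equation $(s-L)w=g$ with the no-flux condition has a unique solution $w=T_sg$, which lies in $W^{2,p}(\Omega)$ for all $p<\infty$. The operator $T_s$ is compact and order preserving on $C(\bar\Omega)$. Indeed, by \eqref{conj} this is the Neumann problem $(s-L^*)v=e^{-\chi A}g$ for $v=e^{-\chi A}w$; see \cite[Section 2.4]{Gr}.
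\item[(E2).] Let $p=n+1$. If $w\in H^1(\Omega)$ and $\int_\Omega\nabla w\cdot\nabla\zeta=\int_\Omega(F\cdot\nabla\zeta+g\zeta)$ for all $\zeta\in C^1(\bar\Omega)$, then
$\|w\|_\infty\le C(\Omega)(\|w\|_p+\|F\|_p+\|g\|_p)$. See \cite[Proposition 3.6]{Ni}; for $n=1$ take $\zeta=w$.
\item[(E3).] (Harnack's inequality.) If $z\ge0$ is an $H^1$ solution of $\Delta z+b\cdot\nabla z=g$ in the ball $B_4$, then $\sup_{B_1}z\le C(\inf_{B_1}z+\|g\|_\infty)$, where $C$ depends only on $n$ and a bound for $\|b\|_\infty$ \cite[Theorems 8.17 and 8.18]{GT}.
\end{itemize}

\subsection{Approximate Solution}
Fix $r,\kappa>0$ such that the balls $B_{2r}(x_m)$ are disjoint, lie in $\Omega$, and $D^2A\le-\kappa I$ on them. Then
\begin{align}\label{concave}
A-A_m\le-\tfrac\kappa2|x-x_m|^2,\qquad (x-x_m)\cdot\nabla A\le-\kappa|x-x_m|^2\qquad\text{in }B_{2r}(x_m).
\end{align}
Choose $\eta_m\in C_c^\infty(B_{2r}(x_m))$ with $0\le\eta_m\le1$ and $\eta_m=1$ on $B_r(x_m)$. Define the approximate spikes $Z_m$ and a weight $W$ by
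\[
Z_m=\eta_me^{\chi(A-A_m)},\qquad Z=\sum_{m=1}^kZ_m,\qquad \tau=e^{-\kappa r^2\chi/8},\qquad W=\sqrt Z+\tau .
\]
Thus $Z\le W\le2$. By \eqref{concave} and \eqref{conj},
\begin{align}\label{tail}
e^{\chi(A-A_m)}\le\tau^4\ \text{ for }r\le|x-x_m|<2r,\qquad\text{and hence}\qquad |LZ|\le C\chi\tau^4 .
\end{align}

We measure all errors by
\[
\varepsilon=\chi^{-1}+\sum_{m=1}^k\Big(\|Z_m-G_m\|_{L^\infty(\mathbb R^n)}+\chi^{n/2}\|Z_m-G_m\|_{L^1(\mathbb R^n)}\Big).
\]
In the variable $y=\sqrt\chi\,(x-x_m)$, both $Z_m$ and $G_m$ are bounded by $e^{-\kappa|y|^2/2}$, and their difference tends to zero locally uniformly by Taylor's formula. Hence $\varepsilon\to0$ as $\chi\to\infty$. If $D^2A$ is Lipschitz near each $x_m$, the difference is at most $C\chi^{-1/2}|y|^3e^{-\kappa|y|^2/2}$, so $\varepsilon=O(\chi^{-1/2})$.

The normalized mass of a function $g$ near $x_m$ is
\[
\av g=\frac{\int_\Omega\eta_mg\,dx}{\int_\Omega\eta_mZ_m\,dx}.
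\]
For $j=1,2,3$ we have $\int_\Omega\eta_mZ_m^j=(1+O(\varepsilon))\int_{\mathbb R^n}G_m^j$, and $\int_{\mathbb R^n}G_m^j=(2\pi/j\chi)^{n/2}(\det H_m)^{-1/2}$. Also $\int_\Omega W\le C\chi^{-n/2}$. Consequently $\av{Z_m}=1$, $\av W\le C$ and, for bounded $\xi$,
\begin{align}\label{laplace}
\av{f(\xi Z_m)}=h(\xi)+O(\varepsilon),\qquad \av{f'(\xi Z_m)Z_m}=h'(\xi)+O(\varepsilon).
\end{align}

\subsection{Linear Problem}
Both theorems will follow from the next estimate.

\begin{proposition}\label{key}
Let $s\in[\theta/2,2]$ and let $g\in C(\bar\Omega)$ satisfy $|g|\le W^2$. Then
\[
\Big|T_sg-\frac1s\sum_{m=1}^k\av g\,Z_m\Big|\le\frac C\chi\,W\quad\text{in }\bar\Omega .
\]
\end{proposition}

The proof uses one global and one local lemma.

\begin{lemma}\label{crude}
For $s\in[\theta/2,2]$ and $g\in C(\bar\Omega)$ we have $\|T_sg\|_\infty\le C\chi^{n+1}\|g\|_\infty$.
\end{lemma}
\begin{proof}
Since $T_s$ preserves order, it is enough to bound $w=T_s1\ge0$. Integrating the equation gives $\|w\|_1=|\Omega|/s\le C$. Now apply (E2) with $F=\chi w\nabla A$ and source $1-sw$:
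\[
\|w\|_\infty\le C\big(1+\chi\|w\|_p\big)\le C\big(1+\chi\|w\|_\infty^{1-1/p}\big),\qquad p=n+1.
\]
Young's inequality gives $\|w\|_\infty\le C\chi^p$.
\end{proof}

\begin{lemma}\label{flat}
Fix $\rho\in(0,r]$. If $v\in W^{2,n+1}(B_\rho(x_m))$ satisfies $|v|\le1$ and $|L^*v|\le1$, then
\[
|v(x)-v(x_m)|\le C_\rho\big(\chi^{-1}+|x-x_m|^2\big)\quad\text{in }B_\rho(x_m).
\]
\end{lemma}
\begin{proof}
Take $x_m=0$. Put $\ell^2=(n+1)/(\kappa\chi)$ and $\Lambda=1+2\rho^{-2}$, and let $\underline v$ and $\overline v$ be the minimum and maximum of $v$ on $\bar B_\ell$. On the annulus $\ell<|x|<\rho$, \eqref{concave} gives
\[
L^*|x|^2\le2n-2\kappa\chi|x|^2\le-2 .
\]
Thus $L^*(v-\Lambda|x|^2)\ge0$ in the annulus, and $v-\Lambda|x|^2\le\overline v$ on its boundary. The maximum principle, applied also to $-v$, yields
\begin{align}\label{trap}
\underline v-\Lambda|x|^2\le v\le\overline v+\Lambda|x|^2\quad\text{in }B_\rho .
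\end{align}
In particular $z(y)=\overline v+16\Lambda\ell^2-v(\ell y)$ is non-negative in $B_4$, and $\inf_{B_1}z=16\Lambda\ell^2$. It satisfies $|\Delta z+b\cdot\nabla z|\le\ell^2$, where $b(y)=\chi\ell\,\nabla A(\ell y)$ obeys $|b|\le C\chi\ell^2\le C$. By (E3),
\[
\overline v-\underline v\le\sup_{B_1}z\le C_\rho\ell^2 .
\]
Since $\underline v\le v(0)\le\overline v$, the lemma follows from \eqref{trap}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $w=T_sg$. We determine in turn its size, its shape and its heights.

\textbf{Step A: size.} We have $|g|\le2(Z+\tau^2)$. Since $Z$ vanishes near $\partial\Omega$, we also have $sT_sZ=Z+T_s(LZ)$. Lemma \ref{crude} and \eqref{tail} therefore give
\begin{align}\label{size}
|w|\le2T_s(Z+\tau^2)\le C(Z+\chi^{n+1}\tau^2)\le C(Z+\tau^{3/2}).
\end{align}

\textbf{Step B: shape.} Fix $\rho\in(0,r]$ so small that $A_m-A\le\kappa r^2/8$ in $B_\rho(x_m)$ for every $m$. In this ball $Z=Z_m=e^{\chi(A-A_m)}\ge\tau$. Hence $v=w/Z_m$ and $L^*v=(sw-g)/Z_m$ are both $O(1)$ there. By Lemma \ref{flat} and \eqref{concave},
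\[
|w-w(x_m)Z_m|\le\frac C\chi\big(1+\chi|x-x_m|^2\big)Z_m\le\frac C\chi\sqrt{Z_m}\quad\text{in }B_\rho(x_m).
\]
Outside these balls $\sqrt Z$ is exponentially small, as is $\sqrt\tau$, so \eqref{size} gives $|w|+Z\le CW/\chi$ there. Since $|w(x_m)|\le C$, we obtain
\begin{align}\label{shape}
w=\sum_{m=1}^kw(x_m)Z_m+O(W/\chi)\quad\text{in }\bar\Omega .
\end{align}

\textbf{Step C: heights.} By \eqref{tail} and \eqref{size}, $|w|\le C\tau^{3/2}$ on the support of $L^*\eta_m$. Testing the equation with $\eta_m$ gives
\[
\int_\Omega\eta_m(sw-g)\,dx=\int_\Omega w\,L^*\eta_m\,dx=O(\chi\tau^{3/2}),
\]
so $s\av w=\av g+O(1/\chi)$. On the other hand, \eqref{shape} gives $\av w=w(x_m)+O(1/\chi)$. Thus $w(x_m)=\av g/s+O(1/\chi)$, and we insert this in \eqref{shape}.
\end{proof}

\subsection{Nonlinear Problem}
\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{split} we must solve $u=T_\theta q(u)$. We look for $u=\sum_m\xi_mZ_m+\phi$ with $(\xi,\phi)$ in the closed bounded convex set
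\[
\mathcal K=\big\{(\xi,\phi)\in\mathbb R^k\times C(\bar\Omega):\ |\phi|\le K_1W/\chi,\quad|\xi_m-c_m|\le K_2\varepsilon\ \text{ for all }m\big\}.
\]
The constants $K_1,K_2$ are chosen below, and $\chi$ is then taken so large that $K_1/\chi\le1$ and $K_2\varepsilon\le1$. On $\mathcal K$ we thus have $|u|\le CW$ and $|q(u)|\le CW^2$, with $C$ independent of $K_1$ and $K_2$. Define a map $(\xi,\phi)\mapsto(\tilde\xi,\tilde\phi)$ by
\[
\tilde\xi_m=\xi_m-\frac{\av{q(u)}-\theta\xi_m}{h'(c_m)},\qquad
\tilde\phi=T_\theta q(u)-\frac1\theta\sum_{m=1}^k\av{q(u)}Z_m .
\]
By (E1) it is continuous and has relatively compact image.

We check that it maps $\mathcal K$ into itself. Proposition \ref{key} gives $|\tilde\phi|\le C_1W/\chi$, and we set $K_1=C_1$. On the support of $\eta_m$ we have $|q(u)-q(\xi_mZ_m)|\le C|\phi|$, so by \eqref{laplace}
\begin{align}\label{balance}
\av{q(u)}-\theta\xi_m=\av{f(\xi_mZ_m)}+O(1/\chi)=h(\xi_m)+O(\varepsilon).
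\end{align}
Since $h(c_m)=0$, Taylor's formula gives $|\tilde\xi_m-c_m|\le C_2(|\xi_m-c_m|^2+\varepsilon)$, with $C_2$ independent of $K_2$. With $K_2=2C_2$, the right side is at most $K_2\varepsilon$ as soon as $K_2^2\varepsilon\le1$.

Schauder's theorem now provides a fixed point; call the corresponding function $u_s$. The first equation says that $\av{q(u_s)}=\theta\xi_m$, and then the second says that $u_s=T_\theta q(u_s)$. Elliptic regularity for $v=e^{-\chi A}u_s$ shows that $u_s\in C^2(\bar\Omega)$ solves \eqref{ss}. By the definition of $\mathcal K$,
\begin{align}\label{fine}
\Big|u_s-\sum_{m=1}^kc_mZ_m\Big|\le C\varepsilon W .
\end{align}
Hence \eqref{profile} holds with remainder $O(\varepsilon)$.

Finally, testing \eqref{ss} with $v_-=\max\{-v,0\}$ gives $\int_\Omega e^{\chi A}|\nabla v_-|^2+\int_\Omega f(u_s)v_-=0$. As $f>0$ on $(-\infty,0)$, this forces $v\ge0$. Since $v\not\equiv0$ by \eqref{profile}, the strong maximum principle and Hopf's lemma give $u_s>0$ in $\bar\Omega$.
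\end{proof}

\begin{remark}\label{rate}
For a signal that is only $C^2$, the peak values $u_s(x_m)$ need not converge at the rate $\chi^{-1/2}$, so the extra regularity in the last assertion of Theorem \ref{thm1} cannot simply be dropped. Suppose $A=-\frac12|x|^2+|x|^{5/2}$ near $x_m=0$. Expanding in $y=\sqrt\chi\,x$ gives $\av{Z_m^j}=j^{-n/2}\big[1-a(1-j^{-1/4})\chi^{-1/4}+O(\chi^{-1/2})\big]$ with $a=a(n)>0$. At the fixed point $u_s(x_m)=\xi_m+O(1/\chi)$, and $\av{f(\xi_mZ_m)}=O(1/\chi)$ by \eqref{balance}. Therefore
\[
\chi^{1/4}\big(u_s(x_m)-c_m\big)\to\frac{a\,c_m^2}{h'(c_m)}\Big[2^{-\frac n2}(1-2^{-\frac14})(1+\theta)-3^{-\frac n2}(1-3^{-\frac14})c_m\Big].
\]
This limit cannot vanish for both $c_m=c_{01}$ and $c_m=c_{02}$.
\end{remark}

\section{Eigenvalue Estimate and Stability}\label{sec3}
The linearization of \eqref{origin} at $u_s$ leads to the problem $L\psi+f'(u_s)\psi=\lambda\psi$ with the no-flux condition. By \eqref{conj}, the substitution $\psi=e^{\chi A}\zeta$ turns it into a self-adjoint Neumann problem in $L^2(e^{\chi A}dx)$. Its spectrum therefore consists of real eigenvalues, the largest of which is
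\begin{align}\label{rayleigh}
\lambda_1=\max_{0\ne\zeta\in H^1(\Omega)}\frac{\int_\Omega e^{\chi A}\big(f'(u_s)\zeta^2-|\nabla\zeta|^2\big)\,dx}{\int_\Omega e^{\chi A}\zeta^2\,dx}.
\end{align}

\begin{proposition}\label{eig}
Let $\gamma=\max_mh'(c_m)$. Then $\gamma-C\varepsilon\le\lambda_1\le\max\{\gamma+C\varepsilon,-\theta/2\}$.
\end{proposition}
\begin{proof}
By \eqref{fine} and \eqref{laplace},
\begin{align}\label{slope}
\av{f'(u_s)Z_m}=h'(c_m)+O(\varepsilon)\quad\text{for every }m.
\end{align}
Taking $\zeta=\eta_m$ in \eqref{rayleigh} and using \eqref{tail}, we get $\lambda_1\ge\av{f'(u_s)Z_m}-C\chi^{n/2}\tau^4$. This proves the lower bound.

For the upper bound, suppose that $\lambda_1\ge-\theta/2$ and put $s=\theta+\lambda_1$. By \eqref{rayleigh}, $s\le\max q'=(1+\theta)^2/3$, so $s\in[\theta/2,2]$. Let $\psi\in C(\bar\Omega)$ be an eigenfunction for $\lambda_1$, normalized by $\max|\psi|/W=1$. Then $\psi=T_s(q'(u_s)\psi)$, and $|q'(u_s)\psi|\le CW^2$ because $q'(0)=0$ and $|u_s|\le CW$. Proposition \ref{key} gives
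\[
\psi=\sum_{m=1}^k\beta_mZ_m+O(W/\chi),\qquad\text{where}\quad s\beta_m=\av{q'(u_s)\psi}.
\]
Since $Z\le W$, the normalization forces $|\beta_m|\ge\frac12$ for some $m$. For this $m$, inserting the first relation in the second yields
\[
s\beta_m=\beta_m\av{q'(u_s)Z_m}+O(1/\chi).
\]
Divide by $\beta_m$ and use $q'=f'+\theta$ and \eqref{slope}. We obtain $\lambda_1=h'(c_m)+O(\varepsilon)\le\gamma+C\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{signs}, $\gamma<0$ in case (i) and $\gamma>0$ in case (ii). Proposition \ref{eig} shows that $\lambda_1$ has the sign of $\gamma$ for large $\chi$.
\end{proof}

\section{Discussion}\label{sec4}
Away from the chosen points $x_1,\dots,x_k$, the proof uses only that $A$ is of class $C^2$, and the shape of $A$ plays no role. The signal may have saddle points with $\Delta A\le0$, flat regions, further degenerate maxima or boundary maxima. By \eqref{fine}, the steady state is exponentially small at all of these. This answers in part the question, raised in \cite{KW}, of whether the assumptions on $A$ can be removed.

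Non-degeneracy of the chosen maxima is still needed, for the Gaussian moments in \eqref{laplace} and for Lemma \ref{flat}. We have not constructed spikes at degenerate or boundary maxima, and we have not considered the two-species systems studied in \cite[Section 4]{KW}.

\end{document}
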